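# Minimax signal detection over anisotropic Nikol'skii classes from direct and indirect observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a multivariate function observed in Gaussian white noise, either directly or through a mildly ill-posed operator such as a convolution or the Radon transform. The alternative is an anisotropic Nikol'skii class, with its own smoothness and integrability index in each direction, from which an $L^p$-ball is removed. For all values of the parameters and all $1\le p\le\infty$, we decide whether detection is possible and find the separation rate, including its logarithmic factors. We also construct one test that adapts to the class and to $p$.

## 1. Introduction

A multivariate signal is seldom equally regular in all directions and at all points. The anisotropic Nikol'skii classes [23] describe both effects: the $j$th variable has smoothness $\beta_j$, measured in its own norm $L^{r_j}$. These classes are a standard scale in multivariate nonparametric statistics. Minimax estimation over them under $L^p$-loss has been developed for direct observations (see [4], [13], [14], [17]) and for deconvolution (see [19]). We consider the problem of testing whether such a signal is present.

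Separation rates are known for Hölder, Sobolev and Besov classes with a single integrability index (see [6], [11], [12], [18]) and for $l^q$-bodies in inverse problems (see [9], [15]). Anisotropic and tomographic problems have been solved for ellipsoids with an $L^2$-ball removed (see [7], [8], [10]). We know of no result for classes whose integrability index varies with the direction. We determine the separation rate on the whole Nikol'skii scale. The answer contains a zone that is absent when the $r_j$ are equal. On two critical hypersurfaces, it also contains powers of $\log\varepsilon^{-1}$, where $\varepsilon$ is the noise level, that depend on which of the $r_j$ equal $p$.

Section 2 formulates the problem. Section 3 recalls the minimax framework and passes to a sequence model. Section 4 presents the tests, the separation rates and the adaptive results. All proofs are collected in the Appendix.

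## 2. Formulation of the problem

### 2.1 The operator

Let $Q=[0,1]^d$, and let $L^2(Q)$ consist of the functions in $L^2(\mathbb R^d)$ that vanish outside $Q$. Let $K$ be a known linear operator from $L^2(Q)$ to a separable Hilbert space $\mathcal H$. We assume that, for some finite non-empty set $\mathcal T\subset[0,\infty)^d$ and uniformly in $f\in L^2(Q)$,

$$\|Kf\|_{\mathcal H}^2\asymp\int_{\mathbb R^d}\frac{|\hat f(\omega)|^2}{\sigma^2(\omega)}\,d\omega,\qquad \sigma(\omega)=\max_{t\in\mathcal T}\prod_{j=1}^d(1+|\omega_j|)^{t_j}.\tag{2.1}$$

The main examples are the following.

1. *Direct observations.* Here $Kf=f$ and $\mathcal T=\{0\}$.
2. *Deconvolution.* If the Fourier transform of the kernel has modulus of order $\prod_j(1+|\omega_j|)^{-t_j}$, then $\mathcal T=\{t\}$. If it has modulus of order $(1+|\omega|)^{-\tau}$, then $\mathcal T=\{\tau e_1,\dots,\tau e_d\}$, where the $e_j$ are the coordinate vectors.
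3. *Tomography.* The Radon transform, with $\mathcal H=L^2(S^{d-1}\times\mathbb R)$, satisfies (2.1) with $\mathcal T=\{\frac{d-1}2e_j:1\le j\le d\}$ (see [21], Theorem II.5.1).

### 2.2 The observation model

We observe

$$Y_\varepsilon=Kf+\varepsilon\xi,\tag{2.2}$$

where $\xi$ is standard Gaussian white noise on $\mathcal H$ and $\varepsilon\to0$.

### 2.3 The anisotropic Nikol'skii classes

Let $\beta\in(0,\infty)^d$, $r\in[1,\infty]^d$ and $L>0$. Put $q_j=\lfloor\beta_j\rfloor+1$, and let $\Delta_{h,j}^q$ be the difference of order $q$ with step $he_j$. The class $\mathcal F(\beta,r,L)$ consists of all $f\in L^2(Q)$ such that

$$\|f\|_{r_j}\le L,\qquad\|\Delta^{q_j}_{h,j}f\|_{r_j}\le L|h|^{\beta_j},\qquad h\in\mathbb R,\quad j=1,\dots,d.\tag{2.3}$$

No embedding condition is imposed. In particular, the class need not be bounded in $L^\infty$, $L^p$ or $L^2$.

### 2.4 The aim

Given $p\in[1,\infty]$, we test

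$$H_0:\ f=0\qquad\text{versus}\qquad H_1:\ f\in\mathcal F(\beta,r,L),\quad\|f\|_p\ge\rho.\tag{2.4}$$

We seek the smallest order of $\rho$ at which this can be done, first for known and then for unknown $(\beta,r,L,p)$.

Throughout, $s=1/p$ and $n=\log\varepsilon^{-1}$. We write $|v|$ for the $l^1$-norm of a vector and $\mathbf 1=(1,\dots,1)$. Inequalities are asserted for sufficiently small $\varepsilon$. The positive constants $c$ and $C$, and those implied by $\lesssim$ and $\asymp$, depend only on the fixed parameters of the problem and on the prescribed error probabilities.

## 3. The minimax framework and a Gaussian sequence model

For a possibly randomized test $\psi$, consider the total error probability $E_0\psi+\sup_{f\in H_1}E_f(1-\psi)$. Let $\gamma_\varepsilon(\rho)$ be its infimum over all tests. A family $\rho^*_\varepsilon\to0$ is a *separation rate* if

$$\gamma_\varepsilon(\rho_\varepsilon)\to1\ \text{ when }\ \rho_\varepsilon/\rho_\varepsilon^*\to0,\qquad\gamma_\varepsilon(\rho_\varepsilon)\to0\ \text{ when }\ \rho_\varepsilon/\rho_\varepsilon^*\to\infty.$$

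We use tensor product wavelets, as was done for anisotropic estimation in [22] and for structural tests in [1]. Fix an integer $B$ larger than all $\beta_j$ and all coordinates of the points of $\mathcal T$. Take a compactly supported orthonormal wavelet basis of $L^2(\mathbb R)$ of class $C^B$ with at least $B$ vanishing moments. Level $0$ consists of the translates of the scaling function, and level $i\ge1$ of the wavelets at scale $2^{1-i}$.

Denote the tensor products by $\phi_{l,k}$, where $l\in\mathbb Z_+^d$ and $k\in\mathbb Z^d$. We call $l$ a *block*. In each block we keep only the $M_l\asymp2^{|l|}$ functions whose supports meet $Q$. Put

$$\theta_{l,k}=\langle f,\phi_{l,k}\rangle,\qquad f_l=\sum_k\theta_{l,k}\phi_{l,k},\qquad\sigma_l=\max_{t\in\mathcal T}2^{\langle t,l\rangle}.$$

We need two standard facts (see [5], Chapters 8–9, and [20]).

First, for $0\le\tau<B$, the squared norm of $H^\tau(\mathbb R)$ is equivalent to the sum of the squared wavelet coefficients with weight $2^{2\tau i}$ at level $i$. Taking tensor products, summing over $\mathcal T$ and passing to the dual norms, we obtain from (2.1)

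$$\|Kf\|^2_{\mathcal H}\asymp\sum_{l,k}\sigma_l^{-2}\theta_{l,k}^2.\tag{3.1}$$

Second, let $P_{j,i}$ be the projection onto levels $0,\dots,i$ in the variable $x_j$. These operators are uniformly bounded on every $L^q$, $1\le q\le\infty$, and Jackson's inequality gives

$$\|f-P_{j,i}f\|_{r_j}\lesssim2^{-i\beta_j},\qquad f\in\mathcal F(\beta,r,L).\tag{3.2}$$

Consider now the Gaussian sequence model

$$y_{l,k}=\zeta_{l,k}+\xi_{l,k},\qquad\zeta_{l,k}=\frac{\theta_{l,k}}{\varepsilon\sigma_l},\qquad\xi_{l,k}\ \text{iid }\mathcal N(0,1).\tag{3.3}$$

Suppose that two operators satisfy $\|K_1f\|\le\|K_2f\|$ for all $f$. Then $K_1=SK_2$ for a contraction $S$. From $Y=K_2f+\varepsilon\xi$ and an independent white noise $\xi'$ we can form $SY+\varepsilon(I-SS^*)^{1/2}\xi'$, which is an observation of $K_1f$ at noise level $\varepsilon$. By (3.1), each of the models (2.2) and (3.3) can therefore be simulated from the other, at the cost of a constant factor in $\varepsilon$. Such a factor does not change the order of any rate below, so we work with (3.3).

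For $A>0$, define

$$m_l(A)=2^{-|l|}\,\#\{k:\ 2^{|l|/2}|\theta_{l,k}|\ge A\}.$$

Thus either $m_l(A)=0$ or $2^{-|l|}\le m_l(A)\lesssim1$. We use the convention $0^0=0$.

If $l_j\ge1$, then $f$ and $f-P_{j,l_j-1}f$ have the same coefficients in block $l$. The supports within a block have bounded overlap. Hence Hölder's inequality and (3.2), or (2.3) when $l_j=0$, give

$$2^{|l|(1/2-1/r_j)}\|(\theta_{l,k})_k\|_{l^{r_j}}\lesssim2^{-\beta_jl_j}.$$

Consequently, for $f\in\mathcal F(\beta,r,L)$,

$$\|f_l\|_{r_j}\lesssim2^{-\beta_jl_j},\qquad A\,m_l(A)^{1/r_j}\lesssim2^{-\beta_jl_j},\qquad j=1,\dots,d.\tag{3.4}$$

## 4. Minimax detection of anisotropic and inhomogeneous signals

### 4.1 A general result

The tests combine two kinds of statistics. The first concerns a single block:

$$T_l=M_l^{-1/2}\sum_k\Big(e^{y_{l,k}^2/8}-\frac2{\sqrt3}\Big).$$

The second pools $\chi^2$-statistics along a line segment in the lattice of blocks. A *segment* is a triple $G=(N,g,g')\in\mathbb N\times\mathbb Z^d\times\mathbb Z^d$. Its points are $g+\lfloor ig'/N\rfloor$, $i=-N,\dots,N$, with the integer part taken in each coordinate. Let $[G]$ be the set of those points that lie in $\mathbb Z^d_+$, and write $G+v=(N,g+v,g')$. Put

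$$T_G=(2N+1)^{-1/2}\sum_{l\in[G]}M_l^{-1/2}\sum_k(y_{l,k}^2-1).$$

Given thresholds $u_l,u_G\ge1$, let $\psi_u$ be the test that rejects $H_0$ if $T_l>u_l$ for some $l$ or $T_G>u_G$ for some $G$. For $H\ge2$, the *universal thresholds* are

$$u_l^{ad}=H\sqrt{\log(3+|l|)},\qquad u_G^{ad}=H\Big(\sqrt{x_G}+\frac{x_G}{\sqrt N}\Big),\qquad x_G=\log(2+N+|g|+|g'|).\tag{4.1}$$

**Theorem 4.1.** *Consider the model (3.3).*

*(a) Under $H_0$, each $T_l$ and each $T_G$ has mean zero and variance at most $2$. With the thresholds (4.1), the type I error probability does not depend on $\varepsilon$ and tends to zero as $H\to\infty$.*

*(b) Let $\alpha\in(0,1)$. If $E_f(1-\psi_u)>\alpha$, then, for all $l$ and $G$,*

$$\sum_k\big(e^{\zeta_{l,k}^2/32}-1\big)\lesssim u_l2^{|l|/2},\tag{4.2}$$

$$\sum_{l\in[G]}\frac{\|f_l\|_2^2}{\varepsilon^2\sigma_l^22^{|l|/2}}\lesssim u_G\sqrt N.\tag{4.3}$$

In particular, (4.2) implies that, whenever $m=m_l(A)>0$,

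$$\frac{A^2}{\varepsilon^2\sigma_l^22^{|l|}}\lesssim\log\Big(1+\frac{Cu_l2^{-|l|/2}}m\Big).\tag{4.4}$$

This is the known boundary for detecting a sparse vector (see [2], [3], [12]). The work below lies in combining these blockwise bounds with the $d$ different constraints in (3.4).

### 4.2 Rate asymptotics

Fix $t\in\mathcal T$, and put $r^*=\max_jr_j$ and $J=\{j:r_j=p\}$. Define

$$a=\sum_j\frac1{\beta_j},\qquad a_1=\sum_j\frac{1+4t_j}{\beta_j},\qquad a_2=\sum_j\frac{1+2t_j}{\beta_j},$$

$$b=\sum_j\frac1{\beta_jr_j},\qquad b_1=\sum_j\frac{1+4t_j}{\beta_jr_j},\qquad b_2=\sum_j\frac{1+2t_j}{\beta_jr_j}.$$

Let $b_1'$ and $b_2'$ be the last two sums restricted to $j\notin J$. Introduce three critical values of $s$ and two exponents:

$$s_0=\min\Big\{\frac1{r^*},\frac{b-1}a\Big\},\quad s_1=\frac{2+b_1}{4+a_1},\quad s_2=\frac{b_2}{2+a_2},\quad\kappa_1=\frac4{4+a_1},\quad\kappa_2=\frac2{2+a_2}.$$

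The form of the answer depends on whether

$$\kappa_2(s_1-s_0)>\kappa_1(s_2-s_0).\tag{4.5}$$

Let $\lambda=1$ or $\lambda=\log n$, the second value being needed only for adaptation, and put $\bar\varepsilon=\varepsilon\lambda^{1/4}$. For $s>\min(s_0,s_2)$, define $\rho_t(\lambda)$ by the following table. By Proposition 5.1(a) below, exactly one row applies.

| Zone | Conditions | $\rho_t(\lambda)$ |
|---|---|---|
| (D) dense | $s>s_1$ | $\bar\varepsilon^{\kappa_1}$ |
| (C1) critical | $s=s_1$ | $\bar\varepsilon^{\kappa_1}\,n^{(1+b_1')/(4+a_1)}$ |
| (I) intermediate | (4.5) holds, $s_2<s<s_1$ | $\bar\varepsilon^{\kappa_1(s-s_2)/(s_1-s_2)}\,\varepsilon^{\kappa_2(s_1-s)/(s_1-s_2)}$ |
| (C2) critical | (4.5) holds, $s=s_2$ | $\varepsilon^{\kappa_2}\,n^{(1+b_2')/(2+a_2)}$ |
| (S) sparse | (4.5) holds, $s<s_2$ | $(\varepsilon\sqrt n)^{\kappa_2(s-s_0)/(s_2-s_0)}$ |
| (F) flat | (4.5) fails, $s<s_1$ | $\bar\varepsilon^{\kappa_1(s-s_0)/(s_1-s_0)}$ |

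There is one exception to the table: if $r_1=\dots=r_d=p=2$, the power of $n$ in (C1) is omitted.

**Theorem 4.2.** *Consider the model (2.2) under condition (2.1), and the testing problem (2.4) with arbitrary $\beta\in(0,\infty)^d$, $r\in[1,\infty]^d$, $L>0$ and $p\in[1,\infty]$.*

*(a) If $s\le\min(s_0,s_2)$ for some $t\in\mathcal T$, then there is $\rho_0>0$ such that $\gamma_\varepsilon(\rho_0)=1$ for every $\varepsilon>0$.*

*(b) Otherwise, the separation rate is*

$$\rho_\varepsilon^*=\max_{t\in\mathcal T}\rho_t(1),$$

*and it is attained by tests of the form $\psi_u$.*

**Remark 4.1.** The non-critical rows come from an extreme problem in two variables. Consider bumps of height $A$ that occupy a set of measure $m$. The constraints (2.3) allow side lengths as small as $h_j=(Am^{1/r_j})^{1/\beta_j}$. Bandwidths that depend on the height in this manner go back to the estimation theory of [13], [14]. The volume $V$ of a bump, its signal-to-noise ratio $z$, and the standardized shift $U$ of the $\chi^2$-statistic are given by

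$$V=A^am^b,\qquad z^2=\frac{(Am^{s_2})^{2+a_2}}{\varepsilon^2},\qquad U^2=\frac{m^2z^4}V=\frac{(Am^{s_1})^{4+a_1}}{\varepsilon^4}.\tag{4.6}$$

For $m\le1$, the conditions $h_j\le1$ and $V\le m$ amount to $Am^{s_0}\le1$. One maximizes $Am^s$ under these conditions and $z^2\lesssim\log(1+\sqrt{\lambda V}/m)$. This leads to the point $(A_*,m_*)$ defined by

$$\begin{aligned}&\text{(D):}\ \ U^2=\lambda,\ \ m=1;&&\text{(I):}\ \ U^2=\lambda,\ \ z^2=1;\\&\text{(S):}\ \ z^2=n,\ \ Am^{s_0}=1;\qquad&&\text{(F):}\ \ U^2=\lambda,\ \ Am^{s_0}=1.\end{aligned}\tag{4.7}$$

In (C1) and (C2), a whole edge of the feasible set is extremal, and about $n$ scales can contribute together. The proofs use only the definitions (4.6) and (4.7) from this remark.

**Remark 4.2.** If all $r_j$ are equal, then (4.5) holds by Proposition 5.1(c). For $d=1$, the zones (D) and (I) correspond to the Gaussian asymptotics of [11], [12], and (S) to the degenerate asymptotics. For $d=1$, $p=2>r$ and direct observations, (I) gives the rate of [18].

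Zone (F) requires different integrability indices. Its least favourable bumps have length of order one in a direction with $r_j=r^*$. For example, take direct observations with $d=2$, $r=(1,\infty)$ and $\beta_1\le1/2$. For every finite $p>1/s_1$, the rate is $\varepsilon^{4\beta_1/(p(2\beta_1+1))}$, which does not involve $\beta_2$.

**Remark 4.3.** Consider planar tomography with $\beta=r=(1,1)$, a class that contains a ball of functions of bounded variation. Detection is impossible for $p\ge2$. For $p<2$ the rates are as follows.

| $1\le p<\frac43$ | $p=\frac43$ | $\frac43<p<\frac53$ | $p=\frac53$ | $\frac53<p<2$ |
|---|---|---|---|---|
| $\varepsilon^{1/2}$ | $\varepsilon^{1/2}n^{5/8}$ | $\varepsilon^{2/(3p)}$ | $\varepsilon^{2/5}n^{4/5}$ | $(\varepsilon^2n)^{2/p-1}$ |

**Remark 4.4.** For direct observations with $s_0=(b-1)/a$, the rate in (S) is $(\varepsilon^2n)^{(1-b+a/p)/(2+a-2b)}$. This is also the estimation rate in the sparse zone of [14], [17]. In (D), the testing rate $\varepsilon^{4/(4+a)}$ is faster than the dense estimation rate $\varepsilon^{2/(2+a)}$.

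### 4.3 Adaptivity and rate optimality

The thresholds used for Theorem 4.2 depend on $(\beta,r,p)$. Let $\psi^{ad}$ be the test with the universal thresholds (4.1). It depends on the class only through the upper bound $B$ on the smoothness, and it does not depend on $p$. Put

$$\rho^{ad}_\varepsilon=\max_{t\in\mathcal T}\rho_t(\log n).$$

Thus $\bar\varepsilon=\varepsilon(\log\log\varepsilon^{-1})^{1/4}$ in the table, while the rates in (S) and (C2) are unchanged. A loss of this kind was discovered in [24].

**Theorem 4.3.** *Consider the model (2.2) under condition (2.1).*

*(a) (Lower bounds.) Fix $r$, $L$, $p$ and $t\in\mathcal T$. Let $\Sigma$ be a non-empty open set of vectors $\beta$ contained in one of the zones (D), (I), (F). In the case of (F), assume that $r^*\ne2$ and that the two sides of (4.5) are different on $\Sigma$. Then there is $c>0$ such that the minimax total error probability tends to $1$ for the alternative*

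$$\bigcup_{\beta\in\Sigma}\big\{f\in\mathcal F(\beta,r,L):\ \|f\|_p\ge c\,\rho_t(\log n)\big\},$$

*where $\rho_t$ is evaluated at $\beta$.*

*(b) (Upper bounds.) For every $\alpha\in(0,1)$ there is $H$ such that $E_0\psi^{ad}\le\alpha$ and the following holds. For every $(\beta,r,L,p)$ as in Theorem 4.2(b) with $\max_j\beta_j<B$, there is $C$ such that, for small $\varepsilon$,*

$$\sup\big\{E_f(1-\psi^{ad}):\ f\in\mathcal F(\beta,r,L),\ \|f\|_p\ge C\rho_\varepsilon^{ad}\big\}\le\alpha.$$

**Remark 4.5.** Applied to the $t$ that attains the maximum, part (a) shows that the iterated logarithm cannot be removed. We do not claim that it is necessary on (C1), or on the two hypersurfaces of (F) excluded in part (a). Theorem 4.2 has no such exclusions.

## 5. Appendix: Proofs

### 5.1 Proof of Theorem 4.1

For $\xi\sim\mathcal N(0,1)$ we have

$$Ee^{(\zeta+\xi)^2/8}=\frac2{\sqrt3}\,e^{\zeta^2/6},\qquad Ee^{\xi^2/4}=\sqrt2,\qquad Ee^{3\xi^2/8}<\infty.$$

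(a) The claims on means and variances follow at once. By the Berry–Esseen theorem,

$$P_0(T_l>u_l^{ad})\le(3+|l|)^{-H^2/4}+C2^{-|l|/2},$$

which is summable over $l$ for large $H$. Each of these probabilities is also at most $2/H^2$. Their sum therefore tends to zero by dominated convergence.

Lemma 1 of [16] states that, for non-negative weights $w_i$ and $x>0$,

$$P\Big(\sum_iw_i(\xi_i^2-1)>2\|w\|_2\sqrt x+2\|w\|_\infty x\Big)\le e^{-x}.$$

The weights of $T_G$ satisfy $\|w\|_2\le1$ and $\|w\|_\infty\le N^{-1/2}$. Taking $x=Hx_G/2$, we get

$$P_0(T_G>u_G^{ad})\le(2+N+|g|+|g'|)^{-H/2}.$$

The sum over $G$ tends to zero as $H\to\infty$.

(b) Fix $l$ and put $w_k=\exp(\zeta_{l,k}^2/32)$. Choose $z_0$ such that $P(|\xi|>z_0/2)\le\alpha/4$ and $e^{z_0^2/32}\ge8/\sqrt3$. Split $\sqrt{M_l}\,T_l$ into a sum $\sum'$ over $|\zeta_{l,k}|\le z_0$ and a sum $\sum''$ over the other $k$.

The first sum has mean at least $\sum'(w_k-1)$ and variance $O(M_l)$. With probability at least $1-\alpha/2$, it is therefore at least $\sum'(w_k-1)-C\sqrt{M_l}$.

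In the second sum, $e^{y_{l,k}^2/8}\ge w_k$ whenever $|\xi_{l,k}|\le z_0/2$. By Markov's inequality, with probability at least $1-\alpha/2$ these indices carry at least half of $\sum''w_k$. The second sum is then at least $\sum''(w_k/2-2/\sqrt3)\ge\sum''w_k/4$.

Hence, with probability at least $1-\alpha$,

$$\sqrt{M_l}\,T_l\ge\frac14\sum_k(w_k-1)-C\sqrt{M_l}.$$

This event meets the acceptance region, which proves (4.2).

If $\mu=E_fT_G$, then $\operatorname{Var}_fT_G\le2+4\mu$. By Chebyshev's inequality, the same argument gives $\mu-\sqrt{(2+4\mu)/\alpha}\le u_G$. Thus $\mu\lesssim u_G$, which is (4.3). $\square$

### 5.2 Proof of Theorem 4.2

We begin with the points (4.7). Let $V_*,z_*,U_*$ be the values of (4.6) at $(A_*,m_*)$. When (4.5) holds, put

$$\nu_1=\frac{\kappa_1-\kappa_2}{s_1-s_2},\qquad\nu_0=\frac{\kappa_2}{(s_2-s_0)_+}\in(0,\infty].$$

**Proposition 5.1.** *Fix $t\in\mathcal T$.*

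*(a) We have $\kappa_2<\kappa_1<1$ and $s_1>\min(s_0,s_2)$. If (4.5) holds, then $s_2<s_1$ and $0<\nu_1<\nu_0$. If it fails, then $s_0<\min(s_1,s_2)$.*

*(b) In the four non-critical zones,*

$$A_*m_*^s=\rho_t(\lambda),\qquad|\log A_*|+|\log m_*|\lesssim n,\qquad m_*\le1,\qquad A_*m_*^{s_0}\le1.$$

*In (S), $U_*\le\varepsilon^c$. In (D) and (I), $z_*\le1$. In (F), $z_*\le1$ provided that $\lambda=1$ or the two sides of (4.5) are different.*

*(c) If (4.5) fails, then $b-as_0\ge2$. In particular, $s_0=1/r^*$ and the $r_j$ are not all equal.*

**Proof.** (a) Since $a_1=2a_2-a$, we have $\kappa_2<\kappa_1<1$. Suppose that $s_1\le s_0$, and put $x=1/r^*$. Then

$$X_1:=(4+a_1)(s_1-x)=2-4x+\sum_j\frac{1+4t_j}{\beta_j}\Big(\frac1{r_j}-x\Big)\le0,$$

$$X_2:=(2+a_2)(s_2-x)=-2x+\sum_j\frac{1+2t_j}{\beta_j}\Big(\frac1{r_j}-x\Big)\le X_1.$$

The last inequality is strict if $x<1$, and $X_2=-2$ if $x=1$. Hence $X_2<0$. As $2+a_2<4+a_1$, it follows that $s_2<s_1$. This proves $s_1>\min(s_0,s_2)$.

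If $s_2\le s_0$, then $s_2<s_1$, and (4.5) holds because

$$\kappa_2(s_1-s_0)>\kappa_2(s_2-s_0)\ge\kappa_1(s_2-s_0).$$

If $s_2>s_0$, then $s_1>s_0$, and (4.5) is equivalent to $\kappa_2(s_1-s_2)>(\kappa_1-\kappa_2)(s_2-s_0)$. The remaining claims follow.

(b) The equations (4.7) are linear in $(\log A,\log m)$, and solving them gives the first two claims. In (D), $A_*=\bar\varepsilon^{\kappa_1}\le\varepsilon^{\kappa_2}$, which gives the others.

If (4.5) holds, $m=\varepsilon^{\nu+o(1)}$ and $z=\varepsilon^{o(1)}$, then (4.6) yields

$$Am^{s_0}=\varepsilon^{\kappa_2-\nu(s_2-s_0)+o(1)},\qquad U^2=\varepsilon^{(4+a_1)(s_1-s_2)(\nu-\nu_1)+o(1)}.\tag{5.1}$$

The first exponent is positive for $0\le\nu<\nu_0$, and the second for $\nu>\nu_1$. We have $\nu=\nu_1$ in (I) and $\nu=\nu_0$ in (S), which settles these zones.

In (F),

$$m_*=\bar\varepsilon^{\kappa_1/(s_1-s_0)},\qquad A_*m_*^{s_2}=\bar\varepsilon^{\kappa_1(s_2-s_0)/(s_1-s_0)}.$$

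Under the stated proviso, the last quantity is at most $\varepsilon^{\kappa_2}$, that is, $z_*\le1$.

(c) At the point of (F) with $\lambda=1$, we have $m_*^{b-as_0}=V_*=m_*^2z_*^4\le m_*^2$ and $m_*<1$. Thus $b-as_0\ge2$, which excludes $s_0=(b-1)/a$. If all $r_j$ were equal, we would have $b-a/r^*=0$. $\square$

We call a critical case *exceptional* if all $r_j$ equal $p$. This forces $p=2$ in (C1) and $p=\infty$ in (C2). In the other critical cases $p<\infty$: indeed $s_1>0$, and $s_2=0$ only if all $r_j=\infty$.

#### Lower bounds

We use the method of sparse priors with random signs (see [6], [12]) and superpose $N$ blocks. Let $R\ge2$ be a large constant. Take $\rho>0$, $m_1\in(0,1]$ and $N\ge1$, where $N>1$ is allowed only if $p<\infty$ and some $r_j\ne p$. For $2\le i\le N$ put $m_i=m_1R^{-p(i-1)}$. For $1\le i\le N$ put

$$A_i=\rho(Nm_i)^{-s},\qquad z_i^2=z^2(A_i,m_i)N^{b_2-b_2'},\qquad U_i^2=U^2(A_i,m_i)N^{b_1-b_1'}.\tag{5.2}$$

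**Proposition 5.2.** *Fix $t\in\mathcal T$ and suppose that $\rho m_i^{s_0-s}\le1$ for all $i$. There are $c,\delta_0>0$, independent of $\varepsilon,\rho,m_1,N$, with the following property. For every $\varepsilon>0$ and $0<\delta\le\delta_0$, some prior $\pi$ on $\{f\in\mathcal F(\beta,r,L):\|f\|_p\ge c\delta\rho\}$ has a mixture $P_\pi$ with*

$$1+\chi^2(P_\pi,P_0)\le\exp\Big(\delta^4\sum_{i=1}^NU_i^2e^{\delta^2z_i^2}\Big).\tag{5.3}$$

**Proof.** Define $h_{ij}$ by

$$h_{ij}^{\beta_j}=A_im_i^{1/r_j}\quad(j\notin J),\qquad h_{ij}^{\beta_j}=\rho=N^sA_im_i^{1/r_j}\quad(j\in J).$$

In both cases $h_{ij}^{\beta_j}\le\rho m_i^{1/r_j-s}$. The hypothesis therefore gives $h_{ij}\le1$ and $V_i:=\prod_jh_{ij}\le\rho^am_i^{b-as}\le m_i$. Also,

$$z_i^2=\varepsilon^{-2}A_i^2\prod_jh_{ij}^{1+2t_j},\qquad U_i^2=m_i^2z_i^4/V_i.$$

Let $l^{(i)}$ be the block with coordinates $l_0+\lceil\log_2(1/h_{ij})\rceil$. Choose the constant $l_0$ so that this block contains at least $4/V_i$ wavelets with disjoint supports inside $Q$. For $j\notin J$ and $N>1$, the sequence $(h_{ij})_i$ is geometric with ratio $R^{(1-p/r_j)/\beta_j}\ne1$. Hence the blocks are distinct if $R$ is large.

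From these wavelets form $\lceil m_i/V_i\rceil$ disjoint groups of size $\lceil1/m_i\rceil$. Independently in each group, select one wavelet uniformly and give it the coefficient $\pm\delta A_i2^{-|l^{(i)}|/2}$ with a random sign. Let $f^{(i)}$ be the resulting function, and let $\pi$ be the law of $f=\sum_if^{(i)}$.

*Membership in the class.* The support of $f^{(i)}$ has measure of order $m_i$, and

$$|f^{(i)}|\lesssim\delta A_i,\qquad|\partial_j^{q_j}f^{(i)}|\lesssim\delta A_ih_{ij}^{-q_j}.$$

For $j\notin J$, summing geometric series gives $\|f\|_{r_j}\lesssim\delta\sum_ih_{ij}^{\beta_j}\lesssim\delta$ and

$$\|\Delta_{h,j}^{q_j}f\|_{r_j}\lesssim\delta\sum_ih_{ij}^{\beta_j}\min\{1,(|h|/h_{ij})^{q_j}\}\lesssim\delta|h|^{\beta_j}.$$

For $j\in J$ we use the following inequality. If $A_{i+1}\ge2A_i$ and $p<\infty$, then, for any measurable sets $E_i$,

$$\Big\|\sum_iA_i1_{E_i}\Big\|_p^p\le2^p\sum_iA_i^p|E_i|,\tag{5.4}$$

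because at each point the sum is at most twice the supremum of its terms. It gives $\|f\|_p\lesssim\delta\rho$ and $\|\partial_j^{q_j}f\|_p\lesssim\delta\rho^{1-q_j/\beta_j}$. For $N=1$ these two bounds are immediate, also when $p=\infty$. Hence

$$\|\Delta^{q_j}_{h,j}f\|_p\lesssim\delta\rho\min\{1,(|h|\rho^{-1/\beta_j})^{q_j}\}\le\delta|h|^{\beta_j}.$$

Since $\rho=h_{ij}^{\beta_j}\le1$ for $j\in J$, all the conditions (2.3) hold for small $\delta$.

*Separation.* We have $|f^{(i)}|\gtrsim\delta A_i$ on a set of measure $\gtrsim m_i$, which suffices if $N=1$. If $N>1$, remove from this set the supports of all $f^{(i')}$ with $i'>i$. Their total measure is $O(m_i/R)$. The terms with $i'<i$ contribute $O(\delta A_i/R)$ at every point. For large $R$ we thus obtain disjoint sets of measure $\gtrsim m_i$ on which $|f|\gtrsim\delta A_i$. Therefore $\|f\|_p^p\gtrsim\delta^p\sum_iA_i^pm_i=\delta^p\rho^p$.

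*The divergence.* Since $\sigma_l\ge2^{\langle t,l\rangle}$, a non-zero coefficient in block $l^{(i)}$ has $\zeta^2\le\delta^2z_i^2$. The groups are independent, so

$$1+\chi^2(P_\pi,P_0)\le\prod_i\Big(1+\frac{\cosh(\delta^2z_i^2)-1}{\lceil1/m_i\rceil}\Big)^{\lceil m_i/V_i\rceil}.$$

Now use $\lceil m_i/V_i\rceil\le2m_i/V_i$ and $\cosh x-1\le x^2e^x/2$. $\square$

Recall that $\gamma_\varepsilon(c\delta\rho)\ge1-\sqrt{\chi^2(P_\pi,P_0)}$.

To prove part (a), fix $\varepsilon$, take $N=1$, $\rho=1$ and $\delta=\delta_0$, and let $m_1\to0$. The hypothesis of Proposition 5.2 holds because $s\le s_0$. We have $z_1\le1/\varepsilon$ because $s\le s_2$, and $U_1\to0$ because $s<s_1$. Thus $\gamma_\varepsilon(c\delta_0)=1$.

For the lower bound in part (b), fix $t$ and take $\rho=\rho_t(1)$. In the non-critical zones, take $N=1$ and $m_1=m_*$. By Proposition 5.1(b), the hypothesis of Proposition 5.2 holds, and either $U_1=1$ and $z_1\le1$, or $U_1\le\varepsilon^c$ and $z_1^2=n$.

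In the critical zones, take $N=1$ if the case is exceptional, and $N=\lfloor c_0n\rfloor$ with a small constant $c_0$ otherwise.

* In (C1), take $m_1=1$. We have $\rho=\varepsilon^{\kappa_1+o(1)}$, $\kappa_1>\kappa_2$ and $m_N\ge\varepsilon^{Cc_0}$. For small $c_0$ this gives $\rho m_i^{s_0-s}\le1$ and $z_i\le1$ for all $i$. By (5.2), $\sum_iU_i^2=\varepsilon^{-4}\rho^{4+a_1}N^{-1-b_1'}\lesssim1$.
* In (C2), fix $\nu_1<\nu<\nu'<\nu_0$, take $m_1=\varepsilon^\nu$, and choose $c_0$ so that $m_N\ge\varepsilon^{\nu'}$. By (5.2), $z_i^2=\varepsilon^{-2}\rho^{2+a_2}N^{-b_2'}\asymp n$. Powers of $N$ are $\varepsilon^{o(1)}$, so (5.1) gives $\rho m_i^{s_0-s}\le1$ and $U_i\le\varepsilon^c$.

In every case the sum in (5.3) is bounded, uniformly in small $\delta$ and $\varepsilon$. Hence $\gamma_\varepsilon(c\delta\rho_t(1))\ge1-C\delta^2$ for each $t\in\mathcal T$. This is the required lower bound.

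#### Upper bounds

We treat $\lambda=1$ and $\lambda=\log n$ together. Write $\rho_t=\rho_t(\lambda)$ and $\bar\rho=\max_t\rho_t$. Let $f\in\mathcal F(\beta,r,L)$ satisfy (4.2) and (4.3). We show that $\|f\|_p\lesssim\bar\rho$ for suitable thresholds.

We first truncate in the directions with $r_j=p$. Put $i_j=\lceil\beta_j^{-1}\log_2(1/\bar\rho)\rceil$ and $P=\prod_{j\in J}P_{j,i_j}$. By (3.2) and telescoping, $\|f-Pf\|_p\lesssim\bar\rho$. Let

$$\Lambda_t=\{l\in\mathbb Z_+^d:\ \sigma_l=2^{\langle t,l\rangle},\ \ l_j\le i_j\text{ for all }j\in J\}.$$

Then $|Pf|\le\sum_t\sum_{l\in\Lambda_t}|f_l|$ almost everywhere. It suffices to prove, for each $t$, that

$$\Big\|\sum_{l\in\Lambda_t}|f_l|\Big\|_p\lesssim\rho_t.\tag{5.5}$$

Let $E_l(A)$ be the union of the supports of the wavelets counted by $m_l(A)$. With $A$ running over the integer powers of $2$, we have

$$|f_l|\lesssim\sum_AA\,1_{E_l(A)},\qquad|E_l(A)|\lesssim m_l(A).\tag{5.6}$$

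In the non-critical zones define $l^*\in\mathbb R^d$ by $2^{-\beta_jl_j^*}=A_*m_*^{1/r_j}$. In the exceptional cases define it by $2^{-\beta_jl^*_j}=\rho_t$. In all these cases $|l^*|\lesssim n$.

**Proposition 5.3.** *Let $t$ be non-critical or exceptional, and suppose that*

$$u_l\lesssim\sqrt\lambda\,(1+|l-l^*|)^d\quad\text{for all }l.\tag{5.7}$$

*Then (5.5) holds. In the non-critical zones, moreover, for all $A>0$ and all $l$ with $\sigma_l=2^{\langle t,l\rangle}$,*

$$A\,m_l(A)^s\lesssim\rho_t\,2^{-c(|l-l^*|+|\log_2(A/A_*)|)}.\tag{5.8}$$

**Proof.** Consider a non-critical zone and suppose that $m=m_l(A)>0$. Put

$$x=\log_2(A/A_*),\qquad w=\log_2(m/m_*),\qquad v=l-l^*,\qquad X=(x,w,v).$$

We claim that each of the following linear forms is at most $C\log(2+|X|)$ in the zones indicated.

| | Form | Zones |
|---|---|---|
| (i) | $x+w/r_j+\beta_jv_j$, for $j=1,\dots,d$ | all |
| (ii) | $4x+2w-\langle\mathbf 1+4t,v\rangle$ | (D), (I), (F) |
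| (iii) | $2x-\langle\mathbf 1+2t,v\rangle$ | (I), (S) |
| (iv) | $x+s_0w$ | (S), (F) |
| (v) | $w$ | (D) |

The bound on (i) is (3.4), and the bound on (v) is $m\lesssim1$.

For (ii), use $\log(1+y)\le y$ in (4.4) to get $A^4m^2\lesssim\varepsilon^4u_l^22^{\langle\mathbf 1+4t,l\rangle}$. Divide by the equation $U_*^2=\lambda$, written as $A_*^4m_*^2=\varepsilon^4\lambda2^{\langle\mathbf 1+4t,l^*\rangle}$, and apply (5.7).

For (iii), the left side of (4.4) equals $z_*^22^{2x-\langle\mathbf 1+2t,v\rangle}$. On the right side,

$$\frac{u_l2^{-|l|/2}}m=u_l\,\frac{\sqrt{V_*}}{m_*}\,2^{-w-\langle\mathbf 1,v\rangle/2}.$$

The ratio $\sqrt{V_*}/m_*=z_*^2/U_*$ equals $\lambda^{-1/2}$ in (I) and is at most $\varepsilon^{-C}$ in (S). In both zones, the right side of (4.4) is therefore $O(z_*^2(1+|X|))$.

For (iv), (3.4) gives $Am^{1/r^*}\lesssim1$. Raising the inequalities (3.4) to the powers $1/\beta_j$ and multiplying them gives $A^am^b\lesssim2^{-|l|}\le m$. Hence $Am^{s_0}\lesssim1=A_*m_*^{s_0}$. This proves the claim.

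Now let $\Phi(X)$ be the maximum of $-(x+sw)$ and the forms listed for the zone at hand. We show that $\Phi>0$ on $\mathbb R^{d+2}\setminus\{0\}$. Suppose that $\Phi(X)\le0$.

Adding the forms (i), with weights $(1+4t_j)/\beta_j$, to (ii) gives $x+s_1w\le0$. Adding them, with weights $(1+2t_j)/\beta_j$, to (iii) gives $x+s_2w\le0$. Together with (iv) and (v), this provides two linearly independent non-positive forms in $(x,w)$ in each zone. By the strict inequalities that define the zone, $x+sw$ is a combination of these two forms with positive coefficients. Since $x+sw\ge0$, we get $x=w=0$. Then (i) gives $v_j\le0$ for all $j$, and (ii) or (iii) forces $v=0$.

The function $\Phi$ is continuous and positively homogeneous, so $\Phi(X)\ge c|X|$ for all $X$. For the vector $X$ associated with $(l,A)$, the listed forms are smaller than $c|X|$ once $|X|$ exceeds a constant. Consequently $x+sw\le C-c|X|$, which gives (5.8). Summing over $A$ and $l$ in (5.6) gives (5.5).

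In the exceptional cases, for $f_l\ne0$, put $x=\log_2(\|f_l\|_p/\rho_t)$ and $w=0$. The bound on (i) again follows from (3.4).

* If $p=2$, then (4.2) gives $\sum_k\zeta_{l,k}^2\lesssim u_l2^{|l|/2}$. Since $\rho_t^{4+a_1}=\varepsilon^4\lambda$, this yields the bound on (ii).
* If $p=\infty$, then (4.2) gives $\max_k\zeta_{l,k}^2\lesssim n+|v|$. Since $\rho_t^{2+a_2}=\varepsilon^2n$, this yields the bound on (iii).

The same argument in the variables $(x,v)$ gives $\|f_l\|_p\lesssim\rho_t2^{-c|v|}$, and (5.5) follows. $\square$

**Proposition 5.4.** *Let $t$ be critical and not exceptional, and suppose that $u_l\le u_l^{ad}$ for all $l$. In (C2), inequality (5.5) holds. In (C1), there is a segment $G_t=(N,g,g')$, independent of $f$ and $H$, with $N\asymp n$ and $|g|+|g'|\lesssim n$, such that (5.5) holds whenever*

$$u_{G_t+v}\lesssim\sqrt\lambda\,(1+|v|)^d,\qquad v\in\mathbb Z^d.\tag{5.9}$$

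**Proof.** *Step 1: very large and very small heights.* Choose $p'\in(p,\infty)$ so close to $p$ that $1/p'$ lies in a non-critical zone for $t$. The thresholds $u_l^{ad}$ satisfy (5.7) with $\lambda=\log n$. Thus (5.8), applied with $p'$, shows that for every fixed $q>0$,

$$\sum_{l\in\Lambda_t}\sum_A\big(A\,m_l(A)^{1/p'}\big)^q\lesssim1.$$

Put $N=\lceil C_0n\rceil$. With $m=m_l(A)\lesssim1$, we have

$$Am^{1/p}\le2^{-N(p'/p-1)}(Am^{1/p'})^{p'/p}\quad\text{for }A>2^N,$$

$$Am^{1/p}\lesssim2^{-N/2}(Am^{1/p'})^{1/2}\quad\text{for }A<2^{-N}.$$

For a large constant $C_0=C_0(p,p')$, these heights contribute $O(\varepsilon)=O(\rho_t)$ to (5.5) through (5.6). It remains to treat $A\in\mathcal A=\{2^i:|i|\le N\}$.

*Step 2: the segment.* Put $\mu(A)=\rho_t^p/(nA^p)$. For $j\notin J$, the quantity $\log_2(A\mu(A)^{1/r_j})$ is an affine function of $\log_2A$ with the non-zero slope $1-p/r_j$. By rounding, we find a segment $G_t=(N,g,g')$ with $|g|+|g'|\lesssim n$ whose points $\ell(2^i)=g+\lfloor ig'/N\rfloor$ satisfy

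$$2^{-\beta_j\ell_j(A)}\asymp A\mu(A)^{1/r_j}\quad(j\notin J),\qquad\ell_j(A)=\lceil\beta_j^{-1}\log_2(1/\rho_t)\rceil\ge i_j\quad(j\in J).$$

Some $j$ lies outside $J$, so each point is taken by a bounded number of $A\in\mathcal A$.

For $j\in J$ we have $\rho_t=n^sA\mu(A)^{1/r_j}$. Multiplying over $j$, we obtain in (C1)

$$A^4\mu(A)^2\,2^{-\langle\mathbf 1+4t,\ell(A)\rangle}\asymp\rho_t^{4+a_1}n^{-2-b_1'}=\varepsilon^4\lambda/n,\tag{5.10}$$

and in (C2)

$$A^2\,2^{-\langle\mathbf 1+2t,\ell(A)\rangle}\asymp\rho_t^{2+a_2}n^{-b_2'}=\varepsilon^2n.\tag{5.11}$$

Group the pairs $(l,A)\in\Lambda_t\times\mathcal A$ according to $v=l-\ell(A)$, and put

$$W_v=\sum_{A\in\mathcal A:\ \ell(A)+v\in\Lambda_t}\frac{m_{\ell(A)+v}(A)}{\mu(A)}.$$

Apply (5.4) within each group and the triangle inequality between groups. By (5.6), the remaining contribution to (5.5) is at most $C\rho_t\sum_v(W_v/n)^{1/p}$. It suffices to prove that

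$$W_v\lesssim n\,2^{-c|v|},\qquad v\in\mathbb Z^d.\tag{5.12}$$

*Step 3: shifts controlled by smoothness.* If $v_j>0$ for some $j\in J$, then $W_v=0$ by the definition of $\Lambda_t$. For $j\notin J$ with $r_j<\infty$, (3.4) gives

$$W_v\lesssim n\,2^{-\beta_jr_jv_j}.\tag{5.13}$$

For $r_j=\infty$, it gives $W_v=0$ as soon as $v_j>C$.

Fix a small $\eta>0$. The preceding bounds prove (5.12) if $\max_jv_j>\eta|v|$ and $|v|$ exceeds a constant. For every other $v$, either $|v|$ is bounded or the positive coordinates of $v$ sum to at most $d\eta|v|$. If $\eta$ is small enough, such $v$ satisfy

$$\langle\mathbf 1+4t,v\rangle\le C-|v|/2,\qquad\langle\mathbf 1+2t,v\rangle\le C-|v|/2.\tag{5.14}$$

*Step 4: shifts controlled by the test.* Let $v$ satisfy (5.14). In (C1), use $\|f_l\|_2^2\ge A^2m_l(A)$ in (4.3) for the segment $G_t+v$. By (5.9) and (5.10),

$$W_v\sqrt{\lambda/n}\;2^{-\langle\mathbf 1+4t,v\rangle/2}\lesssim\sqrt{\lambda n}\,(1+|v|)^d.$$

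Together with (5.14), this gives (5.12).

In (C2), suppose that $m_l(A)>0$ for some $l=\ell(A)+v\in\Lambda_t$. By (5.11) and (5.14), the left side of (4.4) is $\gtrsim n2^{|v|/2}$. Its right side is $\lesssim1+|l|\lesssim n+|v|$. Hence $W_v=0$ unless $|v|\le C$.

Finally, the equation $s=s_2$ gives

$$b_2'=s\Big(2+\sum_{j\notin J}\frac{1+2t_j}{\beta_j}\Big)>0.$$

Thus some $j\notin J$ has $r_j<\infty$, and (5.13) proves (5.12) for $|v|\le C$. $\square$

We now choose the thresholds for Theorem 4.2(b), where $\lambda=1$. Start from (4.1) and lower the thresholds as follows.

* For each non-critical or exceptional $t$, replace every $u_l$ by $\min\{u_l,H(1+|l-l^*|)^d\}$.
* For each remaining $t$ in (C1), replace every $u_{G_t+v}$ by $\min\{u_{G_t+v},H(1+|v|)^d\}$.

By Chebyshev's inequality, these changes increase the type I error probability by $O(H^{-2})$. By Theorem 4.1(a), this probability is at most a given $\alpha$ when $H$ is large.

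By Theorem 4.1(b) and Propositions 5.3 and 5.4, every $f\in\mathcal F(\beta,r,L)$ with $E_f(1-\psi_u)>\alpha$ satisfies $\|f\|_p<C\rho^*_\varepsilon$. Hence $\gamma_\varepsilon(C\rho_\varepsilon^*)\le2\alpha$. Since $\alpha$ is arbitrary, the proof is complete. $\square$

### 5.3 Proof of Theorem 4.3

*Lower bounds.* We average priors carried by disjoint sets of coefficients, as in [24] and [8].

Fix $\beta^0\in\Sigma$. Let $\tau$ run over a non-degenerate compact interval on which $\tau\beta^0\in\Sigma$ and no $\tau\beta_j^0$ is an integer. Take $B$ larger than all these $\tau\beta_j^0$. The bounds of Propositions 5.1 and 5.2 are uniform on this interval.

For $\beta=\tau\beta^0$ and $\lambda=\log n$, apply Proposition 5.2 with $N=1$, $m_1=m_*$ and $\rho=\rho_t(\lambda)$. Since $U_*^2=\lambda$ and $z_*\le1$, a small fixed $\delta$ gives a prior $\pi_\tau$ on the alternative with

$$\chi^2(P_{\pi_\tau},P_0)\le\exp(\delta^4e^{\delta^2}\log n)\le\sqrt n.$$

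This prior is carried by a single block $l$, with $|l|=\log_2(1/V_*)+O(1)$.

Solving (4.7), we find $V_*=\varepsilon^{\varphi(\tau)+o(1)}$, where

$$\varphi(\tau)=\frac{4a}{4\tau+a_1},\qquad\varphi(\tau)=\frac{4a}{4\tau+c_1+c_2/\tau},\qquad\varphi(\tau)=\frac{4(b-as_0)}{(2-4s_0)\tau+b_1-s_0a_1}$$

in (D), (I) and (F), respectively. Here $c_1=2a_2+2b_1-4b_2$, $c_2=a_2b_1-a_1b_2$, and all the sums are evaluated at $\beta^0$. In (F), Proposition 5.1(c) and the assumption on $r^*$ give $s_0=1/r^*\ne1/2$ and $b-as_0>0$. Thus $\varphi$ is not constant in any of the three cases.

The continuous function $\tau\mapsto\log V_*$ therefore covers an interval of length $\gtrsim n$. We can select $N'\gtrsim n$ values of $\tau$ whose blocks are distinct. Let $\pi$ be the average of the corresponding priors. Under $P_0$, their likelihood ratios are independent and have mean one. Hence

$$\chi^2(P_\pi,P_0)=\frac1{(N')^2}\sum_\tau\chi^2(P_{\pi_\tau},P_0)\le\frac{\sqrt n}{N'}\to0,$$

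which proves part (a).

*Upper bounds.* Choose $H$ by Theorem 4.1(a), and let $\lambda=\log n$. Since $|l^*|\lesssim n$, the thresholds $u_l^{ad}$ satisfy (5.7). For the segment $G_t$ we have $N\asymp n$ and $x_{G_t+v}\lesssim\lambda+\log(1+|v|)$, so the thresholds $u_G^{ad}$ satisfy (5.9).

Theorem 4.1(b) and Propositions 5.3 and 5.4 now show that every $f\in\mathcal F(\beta,r,L)$ with $E_f(1-\psi^{ad})>\alpha$ satisfies $\|f\|_p\lesssim\rho_\varepsilon^{ad}$. This proves part (b). $\square$
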